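# The small-parameter expansion of infrared quantum chromodynamics beyond the rainbow order

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider the expansion of massive Landau-gauge QCD in the pure-gauge coupling $g_g$ and in $1/N_c$ at fixed quark-gluon coupling $g_q$, whose first term is the rainbow approximation. We show that it can be renormalized at every order and list the counterterms. At large $N_c$, we prove that the beta function of $g_q$, the quark anomalous dimension and the massless kernel of the gap equation are, at each order in $g_g$, polynomials in $g_q$. We then obtain their first corrections in closed form, exactly in $g_q$. The resulting flow has an infrared fixed point at four times the critical value of $g_q^2$. It also gives the vectorial part of the quark propagator the monotonicity seen on the lattice, which the rainbow misses. Finally, we determine the onset of chiral symmetry breaking in the improved gap equation. Its first correction is of order $g_g^{2/3}$, and we compute this term and the next one.

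## I. Introduction

Spontaneous chiral symmetry breaking (S$\chi$SB) gives the light quarks their constituent mass. Most continuum descriptions start from the rainbow equation for the quark propagator [1,2]. To judge this starting point, one needs an expansion of which it is the first term, and one must be able to calculate the next terms.

Peláez, Reinosa, Serreau, Tissier and Wschebor proposed such an expansion [3] within the Curci-Ferrari (CF) model [4]. It treats the gauge-sector coupling $g_g$ and $1/N_c$ as small and keeps all powers of the quark-gluon coupling $g_q$. They showed that the leading order is the rainbow equation, improved it with the renormalization group (RG), and found S$\chi$SB numerically. Three problems remained. Renormalizability beyond leading order was left open, the running of $g_q$ was an ansatz, and the vectorial part of the propagator had the wrong shape.

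In Ref. [5], the same authors replaced the ansatz by a numerically computed flow, while keeping the rainbow equation and its incorrect vectorial part. Two-loop perturbation theory repairs that function [6] but cannot produce S$\chi$SB. Outside this expansion, the second-order kernel of the gap equation was examined long ago [7], and three-gluon corrections have been included numerically [8]. Recently, Ferreira and Papavassiliou renormalized the quark-sector Schwinger-Dyson equations, taking the gauge sector as input [9], and Roberts gave existence theorems within the rainbow truncation [10]. None of these works determines the structure of the double expansion at higher orders, or its first correction exactly in $g_q$.

In this article we address the three problems analytically. A familiar fact is that massless gluon exchange does not correct the vectorial part of the propagator in the Landau gauge [1]. Our main observation is that, together with planarity, this makes the series in $g_q$ terminate at every order in $g_g$. A finite calculation then gives results that hold at strong quark-gluon coupling.

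Section II fixes the notation and Sec. III contains the all-order statements. We derive the first correction to the gap equation in Sec. IV and its RG improvement in Sec. V. The onset of S$\chi$SB is treated in Sec. VI, and Sec. VII concludes. Two appendices contain the loop calculation and a spectral estimate.

## II. Massive Landau-gauge QCD with two couplings

Counting powers of $g_g$ at fixed $g_q$ amounts to treating the two couplings as independent. We therefore use the Euclidean action

$$
S=\int d^dx\Big[\tfrac14(F^a_{\mu\nu})^2+ih^a\partial_\mu A^a_\mu+\partial_\mu\bar c^a(D_\mu c)^a+\tfrac12m_0^2(A^a_\mu)^2+\sum_{i=1}^{N_f}\bar\psi_i\big(\gamma_\mu\partial_\mu-ig_q\gamma_\mu A^a_\mu t^a+M_0\big)\psi_i\Big],\tag{1}
$$

where $F_{\mu\nu}$ and $D_\mu$ contain $g_g$. The CF model is the case $g_q=g_g$. We define

$$
u=\frac{g_q\sqrt{N_c}}{4\pi},\qquad v=\frac{g_g\sqrt{N_c}}{4\pi},\qquad \lambda=6u^2,\tag{2}
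$$

and expand in $v$ and $1/N_c$ at fixed $u$ and $N_f$. The critical coupling of the massless ladder [2] is $\lambda=1$.

We write the inverse quark propagator as $-iA\,\gamma\cdot p+B$, with $M=B/A$, $Z=1/A$ and $(\tilde A,\tilde B)=(A,B)/(p^2A^2+B^2)$. For quark momenta $p$ and $q$ at an angle $\theta$, we set $k=p-q$ and

$$
x=p^2,\qquad y=q^2,\qquad c=k^2,\qquad x_>=\max(x,y).
$$

Brackets denote the angular average. The gluon propagator is $P_{\mu\nu}(k)G(c)/c$, where $P$ is the transverse projector and $G(c)=c/(c+m^2)$.

The vectorial part of one-gluon exchange involves the average

$$
\Big\langle\Big[(d-1)\,p\cdot q-\frac{2xy\sin^2\theta}{c}\Big]\frac{G(c)}{c}\Big\rangle=-2xy\Big\langle\sin^2\theta\,\frac{G'(c)}{c}\Big\rangle .\tag{3}
$$

This identity holds in any dimension. It follows by integrating the first term by parts, with $(d-1)\cos\theta\sin^{d-2}\theta=\partial_\theta\sin^{d-1}\theta$. In $d=4$ the rainbow equations are thus

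$$
A(x)=1-\frac\lambda6\int dy\,y^2\tilde A(y)\Big\langle\sin^2\theta\,\frac{G'(c)}c\Big\rangle,\qquad
B(x)=M_0+\frac\lambda4\int dy\,y\tilde B(y)\Big\langle\frac{G(c)}c\Big\rangle .\tag{4}
$$

Since $G'>0$, every solution with $A>0$ has $Z>1$. Lattice data show instead that $Z$ falls below its ultraviolet value [11]. No choice of parameters can cure this at the rainbow order.

## III. The approximation scheme at higher orders

### A. Renormalization

For $g_q\ne g_g$ the massive BRST symmetry is lost, which is the difficulty raised in Ref. [3]. Power counting still applies, as in other vector theories without gauge symmetry [12]. In dimensional regularization, the counterterms are local operators of dimension at most four, with coefficients polynomial in $m^2$ and $M$. They respect Euclidean invariance, parity, charge conjugation, global color and flavor, and ghost number. They do not contain $h$, which has no vertex, and they contain $\bar c$ only through $\partial_\mu\bar c$.

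These conditions leave only the quark and ghost operators already present in Eq. (1). The purely gluonic operators are $A^2$, $(\partial_\mu A_\nu)^2$, the operator $(\partial_\mu A_\mu)^2$, which a shift of $h$ absorbs, and

$$
f^{abc}\partial_\mu A^a_\nu A^b_\mu A^c_\nu,\quad {\rm tr}\,A_\mu A_\mu A_\nu A_\nu,\quad {\rm tr}\,A_\mu A_\nu A_\mu A_\nu,\quad({\rm tr}\,A_\mu A_\mu)^2,\quad({\rm tr}\,A_\mu A_\nu)^2 .\tag{5}
$$

Subtractions act on the momentum integral of each diagram. They change neither its color factor nor its powers of $u$ and $v$. We conclude:

*Each order $v^nN_c^{-j}$, viewed as a formal series in $u$, is made finite by renormalizing the fields and parameters of Eq. (1) and adding counterterms for $M^2A^2$ and for the operators (5).*

Some additional counterterms are unavoidable. The one-loop quark determinant has a pole proportional to $N_fg_q^2F_{\mu\nu}^2$, with the field strength built from $g_q$. This contains three- and four-gluon terms of order $v^0$, where Eq. (1) has no gluon interaction. For $g_q=g_g$, the additional counterterms sum to zero at each loop order, because the CF model is renormalizable.

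Without quark loops, the gauge-sector vertex functions are those of the pure CF model, and no additional counterterm arises. Hence *at $N_c=\infty$, and in the quenched theory for any $N_c$, the action (1) is multiplicatively renormalizable to all orders in $u$ and $v$.* From here on we take $N_c=\infty$.

### B. Termination of the series in the quark-gluon coupling

Each order in $v$ contains infinitely many diagrams. We now show that almost all of them vanish when $m=M=0$, the case that determines the minimal-subtraction counterterms.

*At $N_c=\infty$ and $m=M=0$, the terms of order $v^n$ in the quark self-energy, and in the quark-gluon vertex divided by $g_q$, are polynomials in $u$ of degree at most $3n$. They receive no contribution beyond $2n$ loops.*

The leading diagrams have no quark loop and can be drawn in a disk, with the quark line and the end of the external gluon on the boundary [13]. Erase the quark line. The diagram falls into connected pieces made of gluons and ghosts. A piece with $e$ ends and $l$ loops is of order $v^j$, with

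$$
j=e-2+2l .\tag{6}
$$

A piece with $j=0$ is a bare gluon line, and it cuts the disk in two. If it is the external gluon, the diagram is the tree vertex or is one-particle reducible. Otherwise it is an arch with both ends on the quark line. By planarity, what lies under the arch is a contribution to the quark propagator, of the form $i\gamma\cdot q\,\tilde A(q^2)$. The loop closed by the arch is then proportional to Eq. (3) with $G=1$, and vanishes for every $d$.

A nonzero diagram of order $v^n$, $n\geq1$, therefore contains only pieces with $j\ge1$. There are at most $n$ of them, and Eq. (6) gives $\sum e\le n+2n$. Each quark-gluon vertex uses one end, which bounds the degree. A term $u^iv^n$ has $(i+n)/2\le2n$ loops. This proves the statement.

Consider now the series $\sum_nv^nP_n(u)$ with $\deg P_n\le3n$. This class is closed under products and under taking pole parts. It is also closed under $u\to Z_{g_q}u$ and $v\to Z_{g_g}v$ when the two factors belong to it. By induction on $n$, the factors $Z_\psi$ and $Z_{g_q}$ belong to the class. So do the quark anomalous dimension $\gamma_\psi$ and $d\ln u/d\ln\mu^2$.

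The same reasoning applies to the gap equation linearized in $M$, where one quark line carries a scalar insertion. An arch survives only if it encloses the insertion, and it is then a separate rung of the ladder. Thus, for $n\ge1$, the two-particle-irreducible kernel at order $v^n$ also has degree at most $3n$.

## IV. Implicit equations for the quark propagator at first order

At order $v$, the only vertex correction is the one-loop diagram with a three-gluon vertex. The only self-energy skeleton is the two-loop diagram in which all three legs of that vertex end on the quark line. In this section and the next, momenta are much larger than $m$ and $M$.

### A. Vectorial part

The logarithm of this two-loop diagram can be read from the known Landau-gauge anomalous dimension [14],

$$
\gamma_\psi\equiv\frac{d\ln Z}{d\ln p^2}=\Big(\frac{g^2}{16\pi^2}\Big)^2C_F\Big[\frac{25}4N_c-\frac32C_F-N_f\Big]+O(g^6).\tag{7}
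$$

The nested diagram vanishes, and three types of diagram remain. The crossed one has the color factor $C_F(C_F-N_c/2)$, so its coefficient is fixed by the $C_F^2$ term. By Eq. (3), a gluon self-energy insertion enters only through its logarithm, which is proportional to $\frac{13}6N_c-\frac23N_f$. Its coefficient is fixed by the $N_f$ term. The bracket in Eq. (7) therefore splits uniquely as

$$
-\frac32\Big(C_F-\frac{N_c}2\Big)+\frac32\Big(\frac{13}6N_c-\frac23N_f\Big)+\frac94N_c .\tag{8}
$$

The last term is the three-gluon diagram. By Sec. III B, no higher loop contributes at order $v$, so that, exactly in $u$,

$$
\gamma_\psi=\frac98u^3v+O(v^2).\tag{9}
$$

### B. Scalar part

The scalar equation requires one contraction of the massless vertex, $\frac14{\rm tr}[\gamma_\nu\Gamma_\mu]P_{\mu\nu}(k)=3+\Lambda$. The general one-loop vertex is known [15], but this contraction is easier to compute directly. In the $\overline{\rm MS}$ scheme, Appendix A gives

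$$
\Lambda=\frac{uv}4\Big[27-10\ln\frac c{\mu^2}+\frac12\ln\frac{xy}{\mu^4}+\frac{x-y}{2c}\ln\frac xy-5(x+y-c)J\Big],\tag{10}
$$

where $J=\pi^{-2}\int d^4\ell\,[\ell^2(\ell-p)^2(\ell-q)^2]^{-1}$. With $r=\min(x,y)/x_>$, the angular average is

$$
\Big\langle\frac\Lambda c\Big\rangle=\frac{uv}{4x_>}\Big[27-9\ln\frac{x_>}{\mu^2}+5R(r)\Big],\tag{11}
$$

$$
R(r)=\sum_{n\ge1}r^n\Big[\frac2{n(n+1)}-\frac2{n^2}-\frac2{(n+1)^2}+\Big(\frac1n+\frac1{n+1}\Big)\ln r\Big].\tag{12}
$$

The scalar insertion can sit on either quark line of the two-loop diagram. Each choice gives one-gluon exchange with one corrected vertex, so the factor $3$ of the rainbow becomes $3+2\Lambda$. The homogeneous linearized gap equation is

$$
M(x)=\frac\lambda4\int\frac{dy}{x_>}\frac{M(y)}{A(x)A(y)}\Big\{1+uv\Big[\frac92-\frac32\ln\frac{x_>}{\mu^2}+\frac56R(r)\Big]\Big\}.\tag{13}
$$

## V. Renormalization-group improvement

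### A. Running of the quark-gluon coupling

At zero gluon momentum the vertex is $f_1\gamma_\mu+f_2\,p_\mu\gamma\cdot p/p^2$. In this limit $xJ\simeq2+\ln(x/c)$, and the bracket of Eq. (10) tends to $9-2\sin^2\vartheta-9\ln(x/\mu^2)$, where $\vartheta$ is the angle between $p$ and $k$. Hence

$$
f_1(x)=1+\frac34uv\Big(1-\ln\frac x{\mu^2}\Big).\tag{14}
$$

We define the running coupling by $u(x)=uf_1(x)/A(x)$, since the gluon is not dressed at this order. Equations (9) and (14) give

$$
\frac{d\ln\lambda}{d\ln p^2}=-\eta,\qquad \eta=\frac32uv\Big(1-\frac\lambda4\Big)+O(v^2).\tag{15}
$$

The coupling $v$ runs only at order $v^3$. Equation (15) is exact in $u$. It is also scheme independent, because a redefinition $u\to u+O(v)$ changes it at order $v^2$.

At this order the quark-gluon coupling has no Landau pole. Starting from small values, it grows toward the infrared, crosses $\lambda=1$ with nonzero slope and approaches a fixed point at $\lambda=4$. The factor $1-\lambda/4$ comes from the self-energy (9). That diagram has the same order in $v$ as the vertex correction, but it is absent from the loop-based truncation of Ref. [5].

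The fixed point belongs to the chirally symmetric flow, which the masses eventually interrupt. For orientation, it corresponds to $g_q\simeq5.9$ at $N_c=3$. The saturation value fitted with the ansatz of Ref. [3] is $7$.

### B. The vectorial part of the propagator

Although $\gamma_\psi$ is of order $v$, the flow extends over a range of order $1/v$ in $\ln p^2$. The accumulated effect is of order one. Indeed, Eqs. (9) and (15) give

$$
\frac d{d\ln p^2}\ln\frac{Z^2}{1-\lambda/4}=\frac94u^3v-\frac\lambda4\cdot\frac32uv=0 .\tag{16}
$$

Higher orders do not spoil this cancellation. In minimal subtraction, and at any finite order in $v$, they add $O(u^2v^2)$ to Eq. (16). They add $-\frac{13}{12}uv^2+O(u^2v^2,uv^4)$ to $du/d\ln p^2$, where the first term is the gluon anomalous dimension. For small $v$ and $\lambda$ bounded away from $4$, we thus have $-du/d\ln p^2\ge Cu^2v$ with $C>0$. It follows that $u\to0$ in the ultraviolet, and that the additional terms integrate to $O(v)$. Therefore

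$$
\frac{Z(p)}{Z(\infty)}=\sqrt{1-\frac{\lambda(p)}4}\;\big[1+O(v)\big].\tag{17}
$$

Thus $Z$ decreases toward the infrared, as it does on the lattice. At the scale where $\lambda=1$ it has dropped to $\sqrt3/2\simeq0.87$. This factor survives as $v\to0$, and it is missed if a running coupling is simply inserted in the rainbow equation.

### C. Running of $M(p)$

In terms of the running coupling, the scale $\mu$ disappears from Eq. (13). With $\tau=\ln(y/x)$,

$$
M(x)=\int\frac{dy}{4x_>}\sqrt{\lambda(x)\lambda(y)}\,\big[1+uv\,w(\tau)\big]M(y),\qquad w(\tau)=3-\frac34|\tau|+\frac56R(e^{-|\tau|}).\tag{18}
$$

Let $0<s<1$ and $\sigma=s(1-s)$. The integral $\int dy\,(y/x)^{-s}/x_>$ equals $\chi(s)=1/\sigma$. With an extra factor $w$ it equals $W(s)/\sigma$, where (Appendix A)

$$
W(s)=\frac{17}6-\frac3{4\sigma}+\frac56\Big\{\frac{S_1(s)+S_1(1-s)-1}\sigma+(1-2s)\big[S_1'(s)-S_1'(1-s)\big]\Big\}.\tag{19}
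$$

Here $S_1(s)=\sum_{n\ge1}[1/n-1/(n+s)]$. At the critical exponent $s=1/2$,

$$
W_c\equiv W(1/2)=\frac{59}6-\frac{40}3\ln2\simeq0.591 .\tag{20}
$$

Define the local exponent $s=-d\ln M/d\ln x$, and denote $d/d\ln x$ by a dot. We insert $M(y)=M(x)e^{-s\tau}(1-\dot s\tau^2/2)$ in Eq. (18) and keep the first order in $v$:

$$
1=\frac\lambda4\Big[\chi+\frac\eta2\chi'-\frac{\dot s}2\chi''+uvW\chi\Big].
$$

At lowest order $\sigma=\lambda/4$, so that $(1-2s)\dot s=-\eta\sigma$. For $\lambda<1$, the two solutions are

$$
s_\mp=\frac{1\mp\sqrt{1-\lambda}}2\pm\frac{\lambda\,uv\,W}{4\sqrt{1-\lambda}}+\frac{\eta\,(2-\lambda)}{4(1-\lambda)}+O(v^2),\tag{21}
$$

with $W$ evaluated at $\sigma=\lambda/4$. The exponent $s_-$ is the mass anomalous dimension, to all orders in $u$. The exponent $s_+$ governs the tail of the S$\chi$SB solution.

Equation (21) can be checked against ordinary perturbation theory. For small $u$ it gives $s_-=\frac32u^2+\frac94u^4+\frac{45}8u^3v+\dots$. Passing to the $\overline{\rm MS}$ coupling with Eq. (14) turns $\frac{45}8$ into $\frac{63}8$. The one-loop gluon dressing $G=1+v^2[\frac{97}{36}-\frac{13}6\ln(c/\mu^2)]$ adds

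$$
\Big[\frac32\Big(\frac{97}{36}+\frac{13}6\Big)-\frac{13}8\Big]u^2v^2=\frac{17}3u^2v^2,
$$

where the last term in the bracket comes from Eq. (8). For $u=v$, the two-loop coefficient is $\frac94+\frac{63}8+\frac{17}3=\frac{379}{24}$.

On the other hand, the planar $\overline{\rm MS}$ mass anomalous dimension is $\frac32v^2+\frac{203}{24}v^4$, and $M(\mu)=M_{\overline{\rm MS}}(\mu)(1+2v^2)$ [14]. With $dv^2/d\ln\mu^2=-\frac{11}3v^4$, these give $\frac{203}{24}+\frac{22}3=\frac{379}{24}$, in agreement.

## VI. The onset of chiral symmetry breaking

Equation (21) is singular at $\lambda=1$, so the onset of S$\chi$SB cannot be found by a regular expansion in $v$. We use the standard criterion that the symmetric solution becomes unstable when the largest eigenvalue of the linearized kernel reaches one (see Ref. [10] for the rainbow case). We restore the gluon mass and choose units with $m=1$.

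### A. The gluon mass at leading order

We first bound the symmetric solution of Eq. (4), for which $\tilde A=Z/y$. Taking $k$ as the integration variable and using $y\sin^2\theta=c\sin^2\vartheta$, we find

$$
\int dy\,y\Big\langle\sin^2\theta\frac{G'}c\Big\rangle=\int dc\,c\,G'(c)\Big\langle\frac{\sin^2\vartheta}y\Big\rangle\le\frac34\int dc\,\frac{c\,G'(c)}{\max(x,c)}=\frac34\frac{\ln(1+x)}x .\tag{22}
$$

For $\lambda\le1$, the iteration of Eq. (4) from $Z=1$, which sums the rainbow diagrams, is increasing. It stays below $Z_0=4-2\sqrt2$, because $1-Z_0/8=1/Z_0$. It therefore converges. Writing $Z-1=Z(1-A)$ and $t=\ln(1+x)\geq0$, we obtain

$$
1\le Z\le\bar Z(t)\equiv1+(3-2\sqrt2)\frac t{e^t-1}.\tag{23}
$$

For $\phi=e^{t/2}M$, the linearized rainbow kernel at $\lambda=1$ and its massless counterpart are

$$
K_c(t,t')=\frac14e^{(t+t')/2}Z(x)Z(y)\Big\langle\frac1{c+1}\Big\rangle,\qquad K_0(t,t')=\frac14e^{-|t-t'|/2}.\tag{24}
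$$

The average equals $2/[x+y+1+\sqrt{(x-y+1)^2+4y}]$. For $x\ge y$ it lies between $1/(1+x+\sqrt y)$ and $1/(1+x)$. Hence

$$
0\le K_c\le\bar Z(t)K_0\bar Z(t'),\qquad|K_c-K_0|\le Ce^{-(t+t')/4}.\tag{25}
$$

Appendix B shows that $\phi_0=K_c\phi_0$ has a unique solution of the form

$$
\phi_0(t)=t-t_0+b(t),\qquad b(t)=O(e^{-t/4}).\tag{26}
$$

The pure number $t_0$ depends only on the leading-order equation. It defines the reference scale $\mu_*^2=m^2e^{t_0}$.

### B. The threshold

We now join Eq. (18) to the massive rainbow kernel. The RG-improved kernel on $L^2(0,\infty)$ is taken to be

$$
\mathcal H(t,t')=\sqrt{\lambda(t)\lambda(t')}\Big\{K_c\,\big[1+\delta(t,t')\big]+v\sqrt{u(t)u(t')}\,K_0\,w(t-t')\Big\},\tag{27}
$$

where $\lambda(t)$ solves Eq. (15) at the scale $m^2e^t$.

The simplest prescription is $\delta=0$. We do not compute the gluon-mass corrections to the terms of order $v$, or the change of the infrared dressing when $\lambda-1=O(v^{2/3})$. By power counting, both are suppressed by powers of $m/p$ in the ultraviolet. To cover such terms we allow any real symmetric $\delta$ with

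$$
|\delta(t,t')|\le Cv^{2/3}e^{-\min(t,t')/4}.\tag{28}
$$

Let $a_1\simeq-2.338$ be the first zero of the Airy function, and let $\eta_c=9v/(8\sqrt6)$ be the value of $\eta$ at $\lambda=1$. We prove in Appendix B:

*For $v\to0$ with $\lambda(\mu_*)=1+O(v^{2/3})$, and for every $\delta$ obeying Eq. (28), the largest eigenvalue of $\mathcal H$ is $E_1+O(v^{7/6})$, where*

$$
E_1=\lambda(\mu_*)-|a_1|(2\eta_c)^{2/3}+\frac{W_c\,v}{\sqrt6}.\tag{29}
$$

The symmetric solution therefore becomes unstable at

$$
\begin{aligned}
\lambda_{\rm crit}(\mu_*)&=1+|a_1|\Big(\frac{27v^2}{32}\Big)^{1/3}-\Big(\frac{59}6-\frac{40}3\ln2\Big)\frac v{\sqrt6}+O(v^{7/6})\\
&\simeq1+2.209\,v^{2/3}-0.241\,v .
\end{aligned}\tag{30}
$$

Changing the reference scale by a finite factor affects only the term linear in $v$. The mechanism behind the power $2/3$ is known from small-$x$ evolution with a running coupling [16], and the ladder equation with slow running has also been treated analytically [17]. Here the coefficients follow from the action (1), through Eqs. (15) and (20).

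As an illustration, take $v^2=0.2$, a typical gauge-sector value [5]. The running contributes about $1.3$ to Eq. (30), and the correction to the kernel about $-0.11$. Although the expansion is not quantitative at such $v$, this hierarchy suggests why the rainbow works well once a realistic running is supplied.

## VII. Conclusions

The double expansion of Ref. [3] can be renormalized at all orders. At large $N_c$, the running of $g_q$, the quark anomalous dimension and the massless linearized kernel involve only finitely many diagrams at each order in $g_g$. At first order we obtained the flow (15), the vectorial dressing (17), the mass exponents (21) and the threshold (30), without expanding in $g_q$ and without an ansatz for its running.

These explicit results hold at $N_c=\infty$ and for $v\to0$ at fixed $u$. Equation (30) concerns the linear instability of the kernel (27), and we have not evaluated the constant $t_0$. A comparison with lattice data at $p\lesssim m$ would require solving the nonlinear equations with the massive two-loop diagram. The next analytical step is the order $v^2$ of the RG functions, which by Sec. III B needs at most four loops.

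## Appendix A: The first-order kernel

Let $\ell$ be the internal quark momentum of the vertex diagram. Set $k_1=p-\ell$, $k_2=q-\ell$, $a=k_1^2$, $b=k_2^2$, $L=\ell^2$, $P=P(k)$ and $P_i=P(k_i)$. We write $\int=16\pi^2\int d^d\ell/(2\pi)^d$, with $d=4-2\epsilon$. The transversely projected three-gluon vertex is $2V$, where

$$
V_{\nu\alpha\beta}=(PP_2)_{\nu\beta}(P_1k)_\alpha-(PP_1)_{\nu\alpha}(P_2k)_\beta+(P_1P_2)_{\alpha\beta}(Pk_1)_\nu .
$$

With the color factor $N_c/2$, the bare correction is $uv\int T/(abL)$, where

$$
T=(\delta_{\nu\alpha}\ell_\beta+\delta_{\nu\beta}\ell_\alpha-\delta_{\alpha\beta}\ell_\nu)V_{\nu\alpha\beta}.
$$

A direct contraction gives $V_{\nu\alpha\alpha}=F_c(Pk_1)_\nu$, with $F_c=d-2+[(a+b)^2-c^2]/(4ab)$. The other two traces follow by permuting $a,b,c$. Thus

$$
T=F_a\,\ell\cdot P_1k-F_b\,\ell\cdot P_2k-F_c\,\ell\cdot Pk_1 .
$$

Using $2\ell\cdot k_1=x-L-a$ and $2\ell\cdot k_2=y-L-b$, we find $4T=xT_x+yT_y+LT_L+T_0$, with

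$$
\begin{aligned}
T_x&=\Big(d-\frac32\Big)\frac{b-c}a+\frac{b(b-c)}{2ac}-(2d-3)+\frac{(d-\frac52)a-(d-2)b}c,\\
T_L&=(d-2)\Big[4+\frac{c-b}a+\frac{c-a}b\Big]+2+\frac{(a+b)[c^2-(a-b)^2]}{2abc},\\
T_0&=(2d-3)c+(d-1)(a+b)-(d-2)\frac{(a-b)^2}c .
\end{aligned}\tag{A1}
$$

The function $T_y$ is $T_x$ with $a\leftrightarrow b$.

Let $I(x)=1/\epsilon+2-\ln(x/\mu^2)$ be the massless bubble. Besides $J$ and the scalar bubbles, we need

$$
\int\frac{k_1}{aL}=\frac p2I(x),\qquad\int\frac{k_1}{a^2L}=\frac px,\qquad\int\frac c{a^2b}=-(d-3)I(c),\qquad\int\frac{b-c}{a^2bL}=\frac1x\ln\frac yc .
$$

The last integral is finite, and the inversion $k_1\to k_1/k_1^2$ turns it into a difference of two bubbles. We obtain

$$
\begin{aligned}
\int\frac{xT_x}{abL}&=\frac52\ln\frac yc-5xJ+\frac{3x}{2c}\ln\frac xy+\frac{y-x-c}{2c},\\
\int\frac{T_L}{ab}&=(5+6\epsilon)I(c),\\
\int\frac{T_0}{abL}&=5cJ+(2-\epsilon)[I(x)+I(y)]-\frac{x-y}c\ln\frac xy .
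\end{aligned}\tag{A2}
$$

The $T_y$ term follows from $x\leftrightarrow y$. The total pole is $9/\epsilon$. It is canceled by the usual Landau-gauge vertex counterterm $-3uv/(4\epsilon)$, which adds $-3(d-1)/\epsilon=-9/\epsilon+6$ to the sum. The result is Eq. (10).

For the angular average, take $x>y$ and expand in the Chebyshev polynomials $U_n(\cos\theta)$, which are orthonormal in $d=4$:

$$
\frac xc=\sum_{n\ge0}r^{n/2}U_n,\qquad xJ=\sum_{n\ge0}r^{n/2}j_{n+1}U_n,\qquad j_n=\frac2{n^2}-\frac{\ln r}n .
$$

The second series follows by inserting the first in the definition of $J$ and integrating over $L<y$, $y<L<x$ and $L>x$. Together with $\ln(c/x)=-2\sum_{n\geq1} r^{n/2}\cos(n\theta)/n$, these give

$$
\Big\langle\frac{x-y}{c^2}\Big\rangle=\frac1x,\qquad\Big\langle\frac{\ln(c/x)}c\Big\rangle=-\frac1x\sum_{n\ge1}\frac{r^n}{n(n+1)},\qquad\Big\langle\frac{(x+y-c)J}c\Big\rangle=\frac1x\sum_{n\ge1}r^n(j_n+j_{n+1}).
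$$

This proves Eqs. (11) and (12).

Finally, let $\rho(s)=\int_0^1dr\,r^{s-1}R(r)$. Termwise integration and partial fractions give

$$
\rho(s)=\frac{S_1(s)}{\sigma^2}-\frac4{1-s}-\frac1{(1-s)^2}+\frac{1-2s}\sigma\Big[S_1'(s)-\frac{\pi^2}3\Big].\tag{A3}
$$

From the definition of $w$,

$$
W(s)=\frac92-\frac3{4\sigma}+\frac56\sigma\,[\rho(s)+\rho(1-s)],
$$

which is Eq. (19). Equation (20) follows from $S_1(1/2)=2-2\ln2$.

## Appendix B: The largest eigenvalue

On the half-line, $K_0$ is the inverse of $1-4\partial_t^2$ with the boundary condition $\psi'(0)=\psi(0)/2$. Set $\mathcal V=\bar Z^2-1$. Equation (23) gives $\mathcal V\le(23-16\sqrt2)\,t/(e^t-1)$, so that

$$
\Theta\equiv\frac14\int_0^\infty dt\,(2+t)\,\mathcal V\le\frac{23-16\sqrt2}4\Big[\frac{\pi^2}3+2\zeta(3)\Big]<0.54 .\tag{B1}
$$

This Bargmann-type bound ensures that the infrared enhancement of $Z$ cannot cause an instability by itself.

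### 1. The critical solution

We first show that a bounded solution of $\phi=K_c\phi$ vanishes. Put $\psi=K_0(\bar Z|\phi|)$. Equation (25) gives $|\phi|\le\bar Z\psi$, hence $-4\psi''\le\mathcal V\psi$. Since $\psi$ is bounded, $4\psi'(t)\le\int_t^\infty\mathcal V\psi$. Integrating with $\psi(0)=2\psi'(0)$ yields $\sup\psi\le\Theta\sup\psi$. Thus $\psi=\phi=0$.

Now let $\Delta=K_c-K_0$ and $f=\Delta\phi_0$. For a solution of asymptotic slope one, $\phi_0=K_0\phi_0+f$ is equivalent to

$$
\phi_0(t)=t+2+f(t)+\frac14\int_0^\infty dt'\,[2+\min(t,t')]f(t').
$$

Applying $\Delta$ gives a Fredholm equation for $f$. By Eq. (25), its kernel is Hilbert-Schmidt on $L^2(e^{t/4}dt)$. A homogeneous solution would give a bounded solution of $\phi=K_c\phi$, so none exists. Hence $f$ exists, is unique and is $O(e^{-t/4})$. This proves Eq. (26).

### 2. An approximate eigenfunction

Set $h=(\eta_c/4)^{1/3}$ and $\lambda_*=\lambda(\mu_*)=1+O(h^2)$. Then $(2\eta_c)^{2/3}=4h^2$. The function $\lambda(t)$ decreases, and

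$$
\lambda(t)=\lambda_*-4h^3(t-t_0)+O\big(h^5(1+t)+h^6t^2\big).
$$

Define

$$
F(t)={\rm Ai}\big(a_1+h(t-t_0)\big),\qquad\phi=F+h\,{\rm Ai}'(a_1)\,b .
$$

Then $4F''-4h^3(t-t_0)F=-4h^2|a_1|F$. The norm of $\phi$ is of order $h^{-1/2}$, and $|\phi|\le Ch(1+t)$.

Write $K_c$ as the convolution with $K_0$ on the whole line plus a remainder $D$. The kernel of $D$ decays exponentially in both arguments. The convolution preserves linear functions, so Eq. (26) says that $(1-K_c)b=D(t-t_0)$. Therefore

$$
(K_c-1)\phi=(K_0*F-F)+D\big[F-h\,{\rm Ai}'(a_1)(t-t_0)\big].
$$

By Taylor's formula, the first term is $4F''+O(h^{7/2})$ in $L^2$. Since ${\rm Ai}''(a_1)=0$, the square bracket is $O(h^3(1+|t|)^5)$, and the second term is $O(h^3)$.

Three further contributions to $\mathcal H\phi$ remain:

- The term containing $\delta$ is $O(h^3)$, by Eq. (28) and $|\phi|\le Ch(1+t)$.
- Replacing $\sqrt{\lambda(t)\lambda(t')}$ by $\lambda(t)$ costs $O(h^{7/2})$. The leading difference is $O(h^3)$ and odd in $t'-t$, so it acts only through $F'$ and near the boundary.
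- The term containing $w$ is $(W_cv/\sqrt6)\phi+O(h^4)$, because $w$ is even and $\int K_0w=W_c$.

Altogether $\|(\mathcal H-E_1)\phi\|=O(h^3)=O(h^{7/2})\|\phi\|$. Since $\mathcal H$ is self-adjoint, it has spectrum within $O(h^{7/2})=O(v^{7/6})$ of $E_1$.

### 3. Absence of higher spectrum

The $w$ term of $\mathcal H$ has norm $O(h^3)$. The rest has a positive kernel, bounded pointwise by that of $\bar{\mathcal H}=UK_0U$, where $U=\sqrt\lambda\,\bar Z\,(1+Ch^2e^{-t/4})$. By the Birman-Schwinger principle, the number of spectral points of $\bar{\mathcal H}$ above $E=\lambda_*-4h^2\kappa$ equals the number of negative directions of

$$
\mathcal Q[\psi]=2\psi(0)^2+\int_0^\infty dt\,\big[4\psi'^2+(1-U^2/E)\psi^2\big].
$$

Split the integral at $t_1=h^{-1/2}$, and let $Q_1=2\psi(0)^2+4\int_0^{t_1}\psi'^2$. For $t\le t_1$, the Cauchy-Schwarz inequality gives $\psi(t)^2\le(2+t)Q_1/4$, and $U^2/E-1\le\mathcal V+Ch^2$. By Eq. (B1), this region contributes at least $(1-\Theta-Ch)Q_1\ge\psi(t_1)^2/t_1$.

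For $t>t_1$ we have $U^2\le\lambda(t)[1+o(h^2)]$. With $t=t_1+\xi/h$,

$$
\mathcal Q\ge h\Big\{h^{-1/2}\psi^2\big|_{\xi=0}+4\int_0^\infty d\xi\,\big[(\partial_\xi\psi)^2+Y_h(\xi)\psi^2\big]\Big\},
$$

where $Y_h$ is increasing and tends locally uniformly to $\xi-\kappa$. The diverging boundary term imposes a Dirichlet condition as $h\to0$. The eigenvalues of the form in braces therefore tend to $4(|a_j|-\kappa)$, with $a_j$ the Airy zeros. Consequently the spectrum of $\bar{\mathcal H}$ lies below $E_1+o(h^2)$. Apart from at most one simple eigenvalue, it lies below $E_1-C'h^2$, with $C'>0$.

Now take any real unit vector $\varphi$ in the spectral subspace of $\mathcal H$ above $E_1-h^3$. Then $(|\varphi|,\bar{\mathcal H}|\varphi|)\ge E_1-Ch^3$. The gap just found forces $|\varphi|=\Psi+o(1)$, where $\Psi$ is the normalized top eigenvector of $\bar{\mathcal H}$.

Suppose that the subspace contained two orthonormal vectors $\varphi_1,\varphi_2$, and set $\varphi_\pm=(\varphi_1\pm\varphi_2)/\sqrt2$. Then $2\varphi_1\varphi_2=\varphi_+^2-\varphi_-^2$ would tend to zero in $L^1$, whereas $\int|\varphi_1\varphi_2|\to\int\Psi^2=1$. The subspace is therefore one-dimensional, and the spectral point found in step 2 is the largest eigenvalue. This proves Eq. (29).
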